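\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Hearing Forms Degree by Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent{\small \textsc{Note}:
We ask in which degrees $p$ two closed $n$-manifolds can have different spectra on $p$-forms
while agreeing in all other degrees, and prove:
{\it if $n\ge 13$, any set of eight or more degrees will do.}

\noindent For orientable manifolds of even dimension we find all the possible sets, harmonic
forms aside. The cases left undecided are listed after the theorem.}

\section{Introduction}

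Carolyn Gordon \cite{Go} discovered that two manifolds can be isospectral on functions without
being isospectral on 1-forms. Further patterns have since been found one family at a time.
Ikeda \cite{Ik} gave, for each $p_0$, lens spaces that are isospectral on $p$-forms for all
$p\le p_0$ but not for $p=p_0+1$. Gornet \cite{Gr} gave continuous families that behave like
Gordon's pairs. Miatello and Rossetti \cite{MR1}, \cite{MR2} gave flat manifolds that are
isospectral in some degrees but not on functions, the degrees being dictated by integer zeros of
Krawtchouk polynomials. Gornet and McGowan \cite{GM} and Lauret \cite{La} searched the lens spaces
by computer. Behind all this work lies the following question (see \cite{La}):

\vskip.15cm

{\it For which sets $I\subseteq\{0,1,\dots,n\}$ are there two closed $n$-manifolds that are
isospectral on $p$-forms just when $p\in I$?}

\vskip.15cm

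Our manifolds will be closed, connected and Riemannian. It is convenient to name the complement
of $I$: the {\it discord} of $M$ and $M'$ is the set of $p$ for which their Hodge Laplacians on
$p$-forms have different spectra. A {\it mirror pair} is a set $\{p,n-p\}$, and we count $\{n/2\}$
as one when $n$ is even.

There are two classical restrictions. By Hodge duality, the discord of two orientable manifolds
is a union of mirror pairs. By the McKean--Singer identity, the discord of two manifolds with the
same Euler characteristic is never a single degree. We show that very little else is forbidden.

\begin{theorem}
Let $J\subseteq\{0,1,\dots,n\}$.
\begin{itemize}
\item[(a)] If $n\ge13$ and $J$ has at least eight elements, then $J$ is the discord of two
$n$-manifolds.
\item[(b)] If $J$ is a union of at least two mirror pairs, then $J$ is the discord of two
orientable $n$-manifolds. For even $n$, these are the only non-empty discords of orientable
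manifolds with the same Euler characteristic.\footnote{The condition on the Euler characteristic
can be dropped if one compares only the non-zero eigenvalues.}
\end{itemize}
The two manifolds can be taken to be locally homogeneous and locally isometric, with the same
Betti numbers, and with spectra that differ at infinitely many eigenvalues in each degree $p\in J$.
\end{theorem}

So for $n\ge13$ every set $I$ of at most $n-7$ degrees occurs, which accounts for all but $O(n^7)$
of the $2^{n+1}$ subsets. The published examples known to us all have discords that are unions of
mirror pairs, whereas (a) requires no symmetry.

We do not decide the sets outside (b) that have at most seven elements or lie in dimension
$n\le12$, beyond the two restrictions above. For orientable manifolds of odd dimension, the only
sets left undecided by the theorem are the single mirror pairs.

The starting point is the trace formula with which Rossetti and Conway \cite{RC} classified the
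isospectral flat 3-manifolds. In that formula a deck transformation is heard only through the
directions it fixes. Functions therefore cannot tell a quarter-turn from a half-turn, which is why
Tetra and Didi \cite{DR} are isospectral. Forms can tell them apart, but only by a factor that does
not depend on time. We shall make that factor almost arbitrary.

We also use Sunada's averaging over conjugacy classes \cite{Su}, and the old device of making
elements conjugate by placing them in a much larger group (cf.\ \cite{Ko}). Linear relations
between spectra are studied by Doyle and Rossetti in \cite{DR2}.

\section{Conorms and marked elements}\label{marks}

The conorms of a lattice are the Fourier transform of its vonorms on a finite group of exponent 2
(see \cite{CS}, \cite{RC}). When they are non-negative they behave as multiplicities, from which
the vonorms are recovered by summation. We use the same inversion on a group of exponent 4: we write
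down the character we want, and take its Fourier coefficients as the multiplicities of a
representation. The effect is to `mark' any chosen elements and leave the rest alone.

\begin{lemma}\label{mark}
Let $H$ be a finite abelian group in which $h^4=1$ for all $h$. Let $D_+$ and $D_-$ be disjoint
sets of elements of order $4$, each closed under inversion, and not both empty. Then there are a
finite group $G$, injective homomorphisms $\rho_+,\rho_-:H\to G$, and distinct non-trivial
conjugacy classes $\alpha=\alpha^{-1}$ and $\beta$ of $G$, such that
\begin{itemize}
\item[(i)] $\rho_+(h)\in\alpha$ and $\rho_-(h)\in\beta$ for $h\in D_+$;
\item[(ii)] $\rho_+(h)\in\beta$ and $\rho_-(h)\in\alpha$ for $h\in D_-$;
\item[(iii)] $\rho_+(h)$ is conjugate to $\rho_-(h)$ for all other $h$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $c=|D_+|+|D_-|+1$ and $N=c|H|$. Define $f_\pm$ on $H$ to be $N$ at the identity, $|H|$ on
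$D_\pm$, and $0$ elsewhere. The Fourier coefficient of $f_\pm$ at a character $\chi$ is
$$m_\pm(\chi)=c+\sum_{h\in D_\pm}\chi(h)^{-1}.$$
This is a positive integer, because the terms for $h$ and $h^{-1}$ add up to $0$ or $\pm2$. So
$f_\pm$ is the character of a representation by diagonal $N\times N$ matrices whose diagonal entries
are fourth roots of unity. It is faithful since every $\chi$ occurs in it. Identifying the fourth
roots of unity with the multiplicative group of $\F_5$, we obtain injections $\rho_\pm$ of $H$ into
$G=\mathrm{GL}_N(\F_5)$.

Two diagonal matrices are conjugate in $G$ just if each eigenvalue has the same multiplicity in
both. The multiplicity of $\zeta$ in $\rho_\pm(h)$ is $\frac14\sum_{j=0}^3\zeta^{-j}f_\pm(h^j)$.
Hence the class of $\rho_\pm(h)$ determines, and is determined by, the list
$$f_\pm(1),\quad f_\pm(h),\quad f_\pm(h^2),\quad f_\pm(h^3).$$
If $h^2=1$, this list is the same for both signs. If $h$ has order 4, it is $N,|H|,0,|H|$ when
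$h\in D_\pm$, and $N,0,0,0$ otherwise. Take $\alpha$ and $\beta$ to be the classes with these two
lists.
\end{proof}

\section{The bundles and their bases}\label{bundles}

Our manifolds will be bundles over surfaces. The surface has one task, which is to make the classes
$\alpha$ and $\beta$ sound different. For an isometry $g$ of a manifold $Y$, write
$$d(g)=\min_{x\in Y}\dist(x,gx).$$
This depends only on the conjugacy class of $g$.

\begin{lemma}\label{surface}
Let $\alpha=\alpha^{-1}$ and $\beta$ be distinct non-trivial conjugacy classes of a finite group
$G$. Then $G$ acts freely, by orientation-preserving isometries, on a closed connected oriented
hyperbolic surface $Y$ for which $0<d(\alpha)<d(\beta)$.
\end{lemma}

\begin{proof}
Choose generators $g_1,\dots,g_k$ of $G$, with $k\ge2$ and $g_1\in\alpha$. Let $\Sigma$ be the
closed oriented surface of genus $k$, and let $a_i,b_i$ be standard generators of $\pi_1\Sigma$.
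Then $\Phi(a_i)=g_i$, $\Phi(b_i)=1$ defines a surjection $\Phi:\pi_1\Sigma\to G$.

Extend the simple curve $a_1$ to a pants decomposition. Give $\Sigma$ a hyperbolic metric in which
$a_1$ has length $\frac12$ and the other pants curves have length~1. A shortest closed geodesic is
simple, and by the collar theorem \cite[Ch.~4]{Bu} simple closed geodesics of length at most 1 are
pairwise disjoint. So the pants curves are the only simple closed geodesics of length at most 1,
and $a_1$ and its reverse are the only shortest closed geodesics.

Let $Y=\HH^2/\ker\Phi$. Then $d(g)$ is the least translation length of an element of
$\Phi^{-1}(g)$. This is $\frac12$ for $g\in\alpha$. It is larger for $g\in\beta$, since $\Phi$ takes
all conjugates of $a_1^{\pm1}$ into $\alpha$.
\end{proof}

Now suppose we are given
\begin{itemize}
\item[] a manifold $F$, the {\it fibre};
\item[] a finite abelian group $K$, in which $\kappa^4=1$ for all $\kappa$, acting on $F$ by
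isometries (fixed points are allowed);
\item[] a function $a:K\to\Z$ that is not identically zero.
\end{itemize}
Put $H=K\times(\Z/4)^r$. For each $\kappa\in K$ choose $|a(\kappa)|$ elements $z$ of order 4 in
$(\Z/4)^r$, taking $r$ so large that all the chosen elements and their negatives can be distinct.
Place $(\kappa,z)$ and its inverse in $D_+$ if $a(\kappa)>0$, and in $D_-$ if $a(\kappa)<0$.

Lemmas \ref{mark} and \ref{surface} now supply $G$, $\rho_\pm$ and $Y$. They give two actions of $H$
on $Y\times F$, in which $h=(\kappa,z)$ acts as $(\rho_\pm(h),\kappa)$. Both actions are free,
because they are free on $Y$. We call the quotients $M_+$ and $M_-$.

Both are locally isometric to $\HH^2\times F$. They are orientable if $F$ is oriented and $K$
preserves its orientation.

\section{What you can hear}\label{hear}

For an isometry $g$ of a manifold $X$, we collect the heat traces of all degrees into one polynomial
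in $s$:
$$Z_X(g)=\sum_p s^p\,\tr\bigl(g^*e^{-t\Delta_p}\bigr),\qquad Z_X=Z_X(1).$$
The coefficient of $s^p$ in $Z_X$ is equivalent to the spectrum on $p$-forms. So the discord of $M$
and $M'$ is the set of exponents that occur in $Z_M-Z_{M'}$. We need four standard rules.

\begin{itemize}
\item[(R1)] $Z_X(g)$ is unchanged when $g$ is conjugated by an isometry or inverted, and
$Z_{X\times X'}(g,g')=Z_X(g)Z_{X'}(g')$.
\item[(R2)] If a finite group $H$ acts freely on $X$, then $Z_{X/H}=\frac1{|H|}\sum_{h\in H}Z_X(h)$.
\item[(R3)] If $X$ is oriented, of dimension $n$, and $g$ preserves the orientation, then $s^p$ and
$s^{n-p}$ have equal coefficients in $Z_X(g)$.
\item[(R4)] At $s=-1$ the non-zero eigenvalues cancel, leaving the Lefschetz number of $g$. For
$g=1$ this is the Euler characteristic \cite{MS}.
\end{itemize}

These give the restrictions at once. Suppose $M$ and $M'$ have the same Euler characteristic. By
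(R4), $Z_M-Z_{M'}$ vanishes at $s=-1$, so it cannot consist of a single term. If the manifolds are
orientable, (R3) makes the discord a union of mirror pairs. If also $n$ is even, the terms belonging
to one mirror pair cannot cancel at $s=-1$, so a non-empty discord contains at least two pairs.
This proves the second sentence of part (b).

Next we listen to the manifolds of Section \ref{bundles}.

\begin{lemma}\label{difference}
We have
$$Z_{M_+}-Z_{M_-}=(1+s)^2\,y(t)\sum_{\kappa\in K}a(\kappa)Z_F(\kappa),$$
where $y(t)$ is positive for small $t$, is $O(t^j)$ for every $j$ as $t\to0$, and tends to $0$ as
$t\to\infty$.
\end{lemma}

\begin{proof}
For $g\ne1$ in $G$, let $y_g(t)$ be the trace of $g^*e^{-t\Delta_0}$ on $Y$. As $g$ has no fixed
point, its Lefschetz number is 0. So (R3) and (R4) give
$$Z_Y(g)=(1+s)^2y_g(t).$$
By (R1) and (R2),
$$Z_{M_+}-Z_{M_-}=\frac1{|H|}\sum_{h=(\kappa,z)}\bigl(Z_Y(\rho_+h)-Z_Y(\rho_-h)\bigr)Z_F(\kappa).$$
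By Lemma \ref{mark} the bracket is $\pm(1+s)^2(y_\alpha-y_\beta)$ on $D_\pm$ and zero elsewhere.
Since $Z_F(\kappa^{-1})=Z_F(\kappa)$, the formula holds with $y=2(y_\alpha-y_\beta)/|H|$.

Varadhan's formula says that the heat kernel $k_t$ of a closed manifold satisfies
$-4t\log k_t(x,x')\to\dist(x,x')^2$ uniformly as $t\to0$ (see \cite[Ch.~5]{Hs}). As
$y_g=\int_Yk_t(x,gx)\,dx$, it follows that $-4t\log y_g(t)\to d(g)^2$. The first two properties of
$y$ now follow from $0<d(\alpha)<d(\beta)$. For the third, note that every $y_g$ tends to 1 as
$t\to\infty$.
\end{proof}

In each application we shall arrange that
\begin{equation}\label{goal}
Z_{M_+}-Z_{M_-}=r(s)\,w(t),
\end{equation}
where $r$ is a polynomial with constant coefficients and $w$ has the three properties of $y$. The
discord is then the set of exponents that occur in $r$, which we call its {\it support}. The Betti
numbers agree because $w(t)\to0$ as $t\to\infty$. In each degree of the discord the spectra differ at
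infinitely many eigenvalues, because a non-zero finite sum of exponentials cannot vanish to infinite
order at $t=0$.

\smallskip

To sum up: any rational combination of the traces $Z_F(\kappa)$, multiplied by $(1+s)^2$ and a
function of $t$, is the difference between the traces of two manifolds of dimension $\dim F+2$.
It remains to choose the fibres.

\section{The chiral case}\label{chiral}

Following \cite{RC}, we use {\it chiral} and {\it amphichiral} for orientable and non-orientable.
This section proves the existence statement in part (b).

Let $E=\C/\Z[i]$ be the square torus. Multiplication by $-1$ or by $i$ permutes the Fourier modes on
$E$ and fixes only the constant one. So only the constant forms contribute to its trace, and
\begin{equation}\label{turns}
Z_E(-1)=(1-s)^2,\qquad Z_E(i)=1+s^2.
\end{equation}
Let $P_m$ be the space of rational polynomials $R$ with $s^{2m}R(1/s)=R(s)$. It has dimension $m+1$.

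\begin{lemma}\label{palindromes}
Let $\langle i\rangle^m$ act on $E^m$ by turning each factor. Then every member of $P_m$ is a
rational combination of the traces $Z_{E^m}(\kappa)$.
\end{lemma}

\begin{proof}
By (\ref{turns}) the traces include $(1-s)^{2j}(1+s^2)^{m-j}$ for $j=0,\dots,m$. These lie in $P_m$.
They are independent because they vanish to different orders at $s=1$.
\end{proof}

Now let $J$ be a union of at least two mirror pairs. We look for an integer polynomial
$r=\sum r_ps^p$ with support $J$ and $r_p=r_{n-p}$. There is one unknown for each mirror pair in $J$.

\subsection*{Even dimensions}
Let $n=2m+2$. The condition $r(-1)=0$ is one linear equation, in which each unknown has a non-zero
coefficient. As there are at least two unknowns, it has an integer solution in which none of them
is zero.

Differentiating $r(s)=s^nr(1/s)$ at $s=-1$ shows that $r'(-1)=0$ as well. So $r=(1+s)^2R$ with
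$R\in P_m$. Lemmas \ref{difference} and \ref{palindromes}, with $F=E^m$, give (\ref{goal}).

\subsection*{Odd dimensions}
Let $n=2m+3$. Now $r(-1)=0$ holds automatically, and we impose $r'(-1)=0$, that is,
$$\sum_{p<n/2}(-1)^p(n-2p)\,r_p=0.$$
Again each unknown has a non-zero coefficient, so there is an integer solution with support $J$.

The quotient $r/(1+s)$ lies in $P_{m+1}$ and vanishes at $-1$. As before it is divisible by
$(1+s)^2$, so $r=(1+s)^3R$ with $R\in P_m$. Take $F=E^m\times S^1$, with $K$ acting trivially on the
circle. The circle multiplies every trace by $(1+s)\theta_0(t)$, where $\theta_0$ is its heat trace
on functions, and we again have (\ref{goal}).

\smallskip

In both cases the manifolds are orientable and locally isometric to $\HH^2\times\R^{n-2}$. This
completes part (b).

\section{The four-dimensional examples}

For $n=4$ the fibre is the single torus $E$. There are three proper subsets that are unions of two
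mirror pairs, and they arise as follows:
$$
\begin{array}{l@{\qquad}l@{\qquad}l}
\sum a(\kappa)Z_E(\kappa) & r(s) & \text{isospectral just on}\\[3pt]
Z_E(i)-Z_E(-1) & 2(s+2s^2+s^3) & \text{functions and 4-forms}\\[2pt]
Z_E(-1) & 1-2s^2+s^4 & \text{1-forms and 3-forms}\\[2pt]
Z_E(i)+Z_E(-1) & 2(1+s+s^3+s^4) & \text{2-forms.}
\end{array}
$$
The first line trades quarter-turns for half-turns, as Tetra and Didi do. In the second line a
half-turn is heard in one manifold at time scale $d(\alpha)^2$ and in the other only at the larger
scale $d(\beta)^2$, yet forms of odd degree do not notice.

\section{The amphichiral case}\label{amphi}

Flat manifolds cannot give an asymmetric discord. In their trace formula (\cite{MR2}, \cite{RC}) an
element whose fixed space has dimension $d$ carries the factor $t^{-d/2}$, and the different values
of $d$ are heard separately. Its determinant is $(-1)^{n-d}$, so passing from degree $p$ to degree
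$n-p$ changes all the terms with a given $d$ by the same sign. We get round this with matrices of
infinite order, which can have either determinant without fixing any vector.

\subsection*{Units of every sign}
Let $\tau=(1+\sqrt5)/2$ and $\eta=2\cos(2\pi/7)$, so that
$$\tau^2-\tau-1=0,\qquad \eta^3+\eta^2-2\eta-1=0.$$
Then $\tau$ and $\eta$ are units, and so is $1+\eta$, since $(1+\eta)(\eta^2-2)=-1$.

Let $\sigma_1,\sigma_2$ be the real embeddings of $\Z[\tau]$, and $\sigma_3,\sigma_4,\sigma_5$ those
of $\Z[\eta]$. Together they make the ring $O=\Z[\tau]\times\Z[\eta]$ a lattice in $\R^5$, on which
its units act by diagonal matrices. Order the embeddings so that
$$\tau \text{ has signs } (+,-),\qquad \eta \text{ has signs } (+,-,-),\qquad
1+\eta \text{ has signs } (+,+,-).$$
It follows that the 32 units
$$\bigl(\pm\tau^A,\ \pm\eta^B(1+\eta)^C\bigr),\qquad A,B,C\in\{0,1\},$$
have all 32 possible patterns of signs.

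It also follows that $\eta^B(1+\eta)^C=\pm1$ only for $B=C=0$. For the signs force $B$ and $C$ to be
even, and we can then take a real square root and repeat the argument.

\subsection*{The fibre}
Let $L=D_4$ be the lattice of vectors in $\Z^4$ with even coordinate sum. Define homomorphisms
$A,B,C:L\to\Z$ by
$$A=\tfrac12(x_1+x_2+x_3+x_4)+2(x_1+x_4),\qquad B=x_1+2x_3,\qquad C=x_2,$$
and put $u(v)=\bigl(\tau^{A(v)},\,\eta^{B(v)}(1+\eta)^{C(v)}\bigr)$. Here are the values of $A,B,C$
on eight roots of $L$, which we call the {\it chosen roots}:
$$
\begin{array}{c|rrr@{\qquad\quad}c|rrr}
v&A&B&C&v&A&B&C\\ \hline
e_1+e_2&3&1&1& e_1-e_2&2&1&-1\\
e_1+e_3&3&3&0& e_1-e_3&2&-1&0\\
e_2+e_4&3&0&1& e_2-e_4&-2&0&1\\
e_3+e_4&3&2&0& e_3-e_4&-2&2&0
\end{array}
$$
We shall use three facts about the chosen roots:
\begin{itemize}
\item[(F1)] they give each of the eight values of $(A,B,C)$ modulo 2 once;
\item[(F2)] none has $A\equiv0$ or $(B,C)\equiv(0,0)$ modulo 4;
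\item[(F3)] any two are related by a symmetry of $L$ that permutes the coordinates and changes their
signs.
\end{itemize}

For $1\le j\le5$, let $\ell_j$ be the linear function on $\R^4$ with $\ell_j(v)=\log|\sigma_j u(v)|$
for $v\in L$. Units have norm $\pm1$, so
\begin{equation}\label{norms}
\ell_1+\ell_2=0,\qquad \ell_3+\ell_4+\ell_5=0.
\end{equation}
Give $\R^4\times(\R^5/O)$ the locally homogeneous metric
$$dx_1^2+\dots+dx_4^2+\sum_{j=1}^5e^{-2\ell_j(x)}dy_j^2.$$
For $v\in L$ and a unit $\epsilon=(\pm1,\pm1)$ of $O$, the map
$$(x,y)\mapsto\bigl(x+v,\ \epsilon u(v)y\bigr)$$
is an isometry. Let $W$ be the quotient by those maps with $v\in4L$ and $\epsilon=(1,1)$. It is a
closed 9-manifold, on which the group $K_W=(L/4L)\times\{\pm1\}^2$ acts by isometries.

For $S\subseteq\{1,\dots,5\}$ write $\ell_S=\sum_{j\in S}\ell_j$, and let $\sgn_S(v,\epsilon)$ be the
product over $j\in S$ of the signs of $\sigma_j(\epsilon u(v))$. The Appendix shows that for a chosen
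root $v$,
\begin{equation}\label{solv}
Z_W(v,\epsilon)=(1+s)^4\,\theta(t)\sum_S\sgn_S(v,\epsilon)\,s^{|S|}\,e^{-t|\ell_S|^2}.
\end{equation}
Here $\theta(t)$ is positive, is $O(t^{-2})$ as $t\to0$, is bounded as $t\to\infty$, and is the same
for all eight roots.

By (F1), the 32 pairs $(v,\epsilon)$ give each pattern of signs once. If we multiply (\ref{solv}) by
$\sgn_S(v,\epsilon)$ and average over these pairs, only the term belonging to $S$ survives. By
(\ref{norms}), $\ell_S=0$ when $S$ is $\emptyset$, $\{1,2\}$, $\{3,4,5\}$ or $\{1,\dots,5\}$. So
\begin{equation}\label{monomials}
(1+s)^4\,\theta(t)\,s^j\qquad(j=0,2,3,5)
\end{equation}
are rational combinations of the traces $Z_W(\kappa)$, $\kappa\in K_W$.

\begin{lemma}\label{span}
For $m\ge1$, the products $s^jR$ with $j\in\{0,2,3,5\}$ and $R\in P_m$ span all rational polynomials
of degree at most $2m+5$.
\end{lemma}

\begin{proof}
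From $R=s^m$ we get $s^m$, $s^{m+2}$, $s^{m+3}$ and $s^{m+5}$. From $R=s^{m-1}+s^{m+1}$, with $j=2$
and $j=3$, we then get $s^{m+1}$ and $s^{m+4}$.

Suppose we have all the powers from $s^{m-k+1}$ to $s^{m+k+4}$, where $1\le k\le m$. Then
$R=s^{m-k}+s^{m+k}$, with $j=0$ and $j=5$, gives $s^{m-k}$ and $s^{m+k+5}$. The lemma follows by
induction on $k$.
\end{proof}

\subsection*{The end of the proof}
Let $n\ge13$. Write $n=11+2m+e$ with $m\ge1$ and $e\in\{0,1\}$, and take
$$F=W\times E^m\times(S^1)^e,\qquad K=K_W\times\langle i\rangle^m.$$
By (\ref{monomials}) and Lemmas \ref{palindromes} and \ref{span}, the rational combinations of the
traces $Z_F(\kappa)$ include
$$(1+s)^{4+e}\,\theta(t)\,\theta_0(t)^e\,Q(s)$$
for every rational polynomial $Q$ of degree at most $2m+5=n-6-e$. Lemma \ref{difference} therefore
gives (\ref{goal}) for every non-zero rational polynomial $r$ of degree at most $n$ that is divisible
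by $(1+s)^7$.

It remains to find such an $r$ with support $J$. The divisibility amounts to the seven equations
$$\sum_{p\in J}(-1)^pp^j\,r_p=0\qquad(j=0,1,\dots,6).$$
Any seven columns of this system are independent, by Vandermonde's determinant. So each set of eight
elements of $J$ is the exact support of a rational solution. Since $|J|\ge8$ these sets cover $J$,
and a generic rational combination of the corresponding solutions has support $J$. This proves part
(a), and with it the theorem.

\section*{Appendix: A trace formula for the fibre $W$}

We prove (\ref{solv}). The separation of variables is the one used for Sol-manifolds in \cite{BDV}.

Forms on $W$ are the $4L$-invariant forms on $\R^4\times(\R^5/O)$. Expand them in Fourier series in
$y$. The group $u(4L)$ permutes the characters of $\R^5/O$, and collecting the terms in each orbit
splits the square-integrable forms on $W$ into an orthogonal sum of subspaces. The projections onto
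these subspaces commute with $d$, hence with its adjoint, and so with the Laplacian.

The isometry $(v,\epsilon)$ permutes the subspaces, and only those that it preserves contribute to
its trace. Suppose it preserves the subspace belonging to the orbit of a character $\xi$. Then $\xi$
is fixed by $\epsilon u(v')$ for some $v'\in v+4L$. If $v$ is a chosen root, (F2) gives $A(v')\ne0$
and $(B(v'),C(v'))\ne(0,0)$, so neither component of the unit $\epsilon u(v')$ is 1. Its five
eigenvalues are then all different from 1, and $\xi$ is trivial. So only forms independent of $y$
contribute.

Put $\omega_j=e^{-\ell_j(x)}dy_j$, and let $\omega_S$ be the wedge product of the $\omega_j$ for
$j\in S$. The isometry $(v,\epsilon)$ multiplies $\omega_S$ by $\sgn_S(v,\epsilon)$. In particular
$\omega_S$ is $4L$-invariant, and the forms independent of $y$ are the sums
$\sum_S\phi_S\wedge\omega_S$ in which each $\phi_S$ is a form on the flat torus $\R^4/4L$.

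The $dx_j$ and $\omega_j$ are an orthonormal coframe, and by (\ref{norms}) the volume element is
$dx\,dy$. So the summands for different $S$ are orthogonal, and up to a common constant each carries
the usual inner product of the flat torus. We have
$$d(\phi\wedge\omega_S)=(d\phi-d\ell_S\wedge\phi)\wedge\omega_S,$$
which is Witten's deformation \cite{Wi} by a parallel 1-form.

Let $\phi$ be a constant form times $e^{2\pi i(k,x)}$, with $k\in(4L)^*$. On such forms $d$ acts as
the wedge product with the complex covector $2\pi ik-d\ell_S$, and its adjoint as contraction with the
conjugate. Their anticommutator, the Laplacian, is the scalar
$$4\pi^2|k|^2+|\ell_S|^2.$$
The isometry $(v,\epsilon)$ multiplies $\phi\wedge\omega_S$ by $e^{2\pi i(k,v)}\sgn_S(v,\epsilon)$,
and the constant forms on $\R^4$, counted by degree, give the factor $(1+s)^4$. Summing over $k$ and
$S$, we obtain (\ref{solv}) with
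$$\theta(t)=\sum_{k\in(4L)^*}e^{2\pi i(k,v)}e^{-4\pi^2|k|^2t}
=\frac{\operatorname{vol}(\R^4/4L)}{(4\pi t)^2}\sum_{v'\in v+4L}e^{-|v'|^2/4t},$$
the second equality being Poisson summation.

The first expression is bounded as $t\to\infty$. The second is the $\theta$-function of a shifted
lattice, just as in the flat formula of \cite{RC}. It shows that $\theta$ is positive and $O(t^{-2})$
as $t\to0$, and by (F3) it is the same for all eight chosen roots.

\end{document}
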